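\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\up}{\upsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Conditioned local limit theorem under a second moment]{Conditioned random walks on linear groups:\\ a uniform local limit theorem under a second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

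\begin{abstract}
Grama, Quint and Xiao proved a local limit theorem for the norm cocycle of a random walk on $\mathrm{GL}(\V)$ conditioned to stay non-negative. They assume an exponential moment and fix the initial and final heights. We prove the theorem under a second moment, which is the optimal order, and uniformly in both heights. On the way we obtain the ordinary local limit theorem under a second moment in every dimension. We also show that proximality can be dropped for adapted norms and targets depending only on the height, and that it cannot be dropped in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Notation and background}
Fix a Euclidean space $\V$ with $\dim\V\ge2$ and a Borel probability measure $\mu$ on $\mathrm{GL}(\V)$. The closed semigroup generated by $\supp\mu$ is written $\Gamma_\mu$. It is \emph{strongly irreducible} when no finite union of non-zero proper subspaces is invariant under it. It is \emph{proximal} when one of its elements has a simple eigenvalue which is larger in modulus than all the others.

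Take independent elements $g_1,g_2,\ldots$ of law $\mu$ and put $G_n=g_n\cdots g_1$. For $x=\R v\in\P(\V)$ and $t\in\R$, set
\[
\sigma(g,x)=\log\frac{\|gv\|}{\|v\|},\quad X_n^x=G_nx,\quad S_n^x=\sigma(G_n,x),\quad
\tau_{x,t}=\min\{k\ge1:t+S_k^x<0\}.
\]
Let $L(g)=1+\log\max\{\|g\|,\|g^{-1}\|\}$ and $L_n=L(g_n)$. Our only moment assumption is
\begin{equation}\label{moment}
\E L_1^2<\infty .
\end{equation}
We write $\lambda_\mu$ for the first Lyapunov exponent and $\up^2=\lim_n n^{-1}\E(S_n^x-n\lambda_\mu)^2$ for the asymptotic variance. In the proximal and strongly irreducible case, $\nu$ is the unique stationary measure on $\P(\V)$, and $\bar\nu=\nu\otimes\mathrm{Leb}$.

Suppose that $\Gamma_\mu$ is proximal and strongly irreducible, that $\lambda_\mu=0$, and that $\E e^{\alpha L_1}<\infty$ for some $\alpha>0$. Grama, Le Page and Peign\'e \cite{GLP} constructed a harmonic function $V$ for the walk killed at $\tau_{x,t}$. Grama, Quint and Xiao constructed a dual Radon measure $\rho$ in \cite{GQXa}. They proved in \cite[Theorem 1.1]{GQXb} that, for fixed $t$ and continuous compactly supported $h$,
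\begin{equation}\label{old}
\lim_{n\to\infty}n^{3/2}\,\E\big(h(X_n^x,t+S_n^x);\tau_{x,t}>n-1\big)=\frac{2V(x,t)}{\sqrt{2\pi}\,\up^3}\,\rho(h).
\end{equation}

For sums of independent real variables, finite variance is enough and the heights may vary with $n$; see \cite{Car,VW,Don}. Grama and Xiao \cite{GXb} unified the different regimes by means of the heat kernel, and the form of our statement follows theirs. Products of non-negative matrices are treated in \cite{PP,GXa}.

For invertible matrices, an obstacle to \eqref{moment} is the ordinary local limit theorem. It goes back to Le Page \cite{LeP} under an exponential moment, which is also assumed in the recent non-proximal theorem of \cite{GQXc}. To our knowledge, under \eqref{moment} it was known only in dimension two, by the work of Dinh, Kaufmann and Wu \cite{DKW} on $\mathrm{SL}_2(\mathbb C)$. In every dimension one has the central limit theorem under \eqref{moment} \cite{BQa}, and Berry--Esseen bounds under a moment of order $2+\delta$ \cite{CSXZ}.

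\subsection{Statement of main results}
Let $\phi_r$ be the centered normal density of variance $r$, and $\phi=\phi_1$. For $a,b\ge0$ and $t\in\R$, put
\[
\ell(a,b)=\frac{\phi(a-b)-\phi(a+b)}{ab},\qquad w_n(t)=\min\Big\{1,\frac{1+t^+}{\sqrt n}\Big\},
\]
where $\ell$ is extended by continuity, so that $\ell(a,0)=2\phi(a)$. For a function $h$ on $\P(\V)\times\R$, let $h_u(x,s)=h(x,s-u)$.

\begin{theorem}\label{T-main}
Assume that $\Gamma_\mu$ is proximal and strongly irreducible, that \eqref{moment} holds and that $\lambda_\mu=0$. Let $h$ be continuous and compactly supported on $\P(\V)\times\R$. Then the limits
\begin{align*}
V(x,t)&=\lim_{n\to\infty}\E(t+S_n^x;\tau_{x,t}>n),\\
\rho(h)&=\lim_{n\to\infty}\int\!\!\int_0^\infty t\,\E\big(h(X_n^x,t+S_n^x);\tau_{x,t}>n-1\big)\,dt\,\nu(dx)
\end{align*}
exist, and $\rho$ is a Radon measure. As $t\to\infty$, we have $V(x,t)/t\to1$ uniformly in $x$, and $\rho(h_t)/t\to\bar\nu(h)$. Moreover, as $n\to\infty$, uniformly in $x\in\P(\V)$, $t\in\R$ and $u\ge0$,
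\begin{multline}\label{main}
\E\big(h_u(X_n^x,t+S_n^x);\tau_{x,t}>n-1\big)\\
=\frac{V(x,t)\,\rho(h_u)}{\up^3n^{3/2}}\,\ell\Big(\frac{t^+}{\up\sqrt n},\frac{u}{\up\sqrt n}\Big)+o\Big(\frac{w_n(t)w_n(u)}{\sqrt n}\Big).
\end{multline}
\end{theorem}

Taking $u=0$ and $t$ fixed gives \eqref{old}. When $|t-u|=O(\sqrt n)$, the factor $\ell(a,b)$ is comparable to $(1+a)^{-1}(1+b)^{-1}$. So \eqref{main} is an asymptotic equivalence in this entire range, as long as $V(x,t)$ and $\rho(h_u)/(1+u)$ stay away from $0$. The scale of the error term is also a uniform upper bound.

\begin{theorem}\label{T-bound}
Under the assumptions of Theorem \ref{T-main}, there is $C>0$ such that, for all $n\ge1$, $x\in\P(\V)$ and $t,u\in\R$,
\[
\P\big(t+S_n^x\in[u,u+1],\ \tau_{x,t}>n-1\big)\le C\,w_n(t)w_n(u)\,n^{-1/2}.
\]
\end{theorem}

The next result gives the local law of the exit time. It also evaluates the constant which appears in the corresponding statement of \cite{GQXb}.

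\begin{corollary}\label{C-exit}
Under the same assumptions, $\rho(\P(\V)\times\R_-)=\up^2/2$ and, uniformly in $x$ and $t$,
\[
\P(\tau_{x,t}=n)=\frac{V(x,t)}{\up\,n^{3/2}}\,\phi\Big(\frac{t^+}{\up\sqrt n}\Big)+o\Big(\frac{w_n(t)}{n}\Big).
\]
\end{corollary}

These statements also hold for the walk $t-S_n^x$, with the same proofs. They rest on the following unconditioned theorem.

\begin{theorem}\label{T-llt}
Assume that $\Gamma_\mu$ is proximal and strongly irreducible and that \eqref{moment} holds. For every continuous compactly supported $h$ on $\P(\V)\times\R$,
\[
\lim_{n\to\infty}\ \sup_{x\in\P(\V),\,u\in\R}\Big|\up\sqrt n\,\E h(X_n^x,S_n^x-n\lambda_\mu-u)-\phi\Big(\frac u{\up\sqrt n}\Big)\bar\nu(h)\Big|=0 .
\]
\end{theorem}

The exponent $2$ in \eqref{moment} cannot be lowered. Indeed, multiply a bounded centered random matrix by an independent scalar $e^Y$, where $Y$ is symmetric, has all moments of order less than $2$, and has infinite variance. Then $\up=\infty$. Moreover $\sup_u\P(S_n^x\in[u,u+1])=o(n^{-1/2})$ by \cite{Ess}, so that no finite constant can play the role of $\up$ in Theorems \ref{T-main} and \ref{T-llt}.

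\subsection{Extension to the non-proximal case}
Call the Euclidean norm \emph{adapted} if the Zariski closure of $\Gamma_\mu$ is stable under taking adjoints. If $\Gamma_\mu$ is irreducible, this closure is a reductive group, so an adapted norm exists by Mostow's theorem \cite{Mos}.

\begin{theorem}\label{T-nonprox}
Assume that $\Gamma_\mu$ is strongly irreducible with unbounded image in $\mathrm{PGL}(\V)$, that \eqref{moment} holds and that $\lambda_\mu=0$. Then Theorem \ref{T-bound} holds. If the norm is adapted, then \eqref{main}, Corollary \ref{C-exit} and Theorem \ref{T-llt} hold for targets $h$ depending only on the real variable, with $\rho$ a Radon measure on $\R$ and $\bar\nu$ the Lebesgue measure.
\end{theorem}

Neither restriction can be removed: in Subsection \ref{S-example} we give examples in which the limit in \eqref{old} does not exist. We do not determine the oscillating asymptotics which should replace \eqref{main} in such cases.

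\subsection{Proof strategy and organization of the paper}
As in \cite{DW,GQXb}, we cut the trajectory into three pieces and use the ordinary local limit theorem on the middle one. The proof in \cite{GQXb} relies on a spectral gap in H\"older spaces and on a conditioned limit theorem for the reversed walk. We use neither. Their place is taken by the summability of the coupling coefficients of Cuny, Dedecker and Jan \cite{CDJ}, which is recalled in Section \ref{S-coupling}.

In Section \ref{S-llt}, a recursion turns this summability into polynomial decay of the Fourier operators, which is enough for Theorem \ref{T-llt}. Section \ref{S-killed} deals with the first piece of the trajectory through Green function estimates. Section \ref{S-local} proves Theorem \ref{T-bound} and deals with the middle piece. In Section \ref{S-rho}, we construct $\rho$ by exchanging the increments of two coupled walks one at a time. The pieces are assembled in Section \ref{S-proof}. The last piece is taken of length about $\ee n$, so that the very definition of $\rho$ gives its contribution. Section \ref{S-nonprox} is devoted to non-proximal semigroups.

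Throughout, $C$ is a constant whose value may change, and $\F_n$ is the $\sigma$-algebra generated by $g_1,\ldots,g_n$. We omit the indices $x$ and $t$ when no confusion is possible.

\section{Coupling estimates}\label{S-coupling}

\subsection{Setting and assumptions}
Let $\Gamma_\mu$ act continuously on a compact metric space $(\X,d)$ of diameter at most $1$, and let $\sigma:\Gamma_\mu\times\X\to\R$ be a continuous cocycle. We keep the notation $X_n^x$, $S_n^x$, $\tau_{x,t}$, and set
\[
D_j^{x,y}=d(X_j^x,X_j^y)+\big|\sigma(g_{j+1},X_j^x)-\sigma(g_{j+1},X_j^y)\big|,\qquad j\ge0.
\]
The results of Sections \ref{S-llt}--\ref{S-proof} are proved on $\X$, under three assumptions.

\smallskip
\noindent\textbf{A1.} We have $|\sigma(g,x)|\le L(g)$, and \eqref{moment} holds.

\smallskip
\noindent\textbf{A2.} For some $\kappa>0$, the following two sequences are summable:
\[
\delta_n=\sup_{x,y}\E D_n^{x,y},\qquad q_n=\sup_{x,y}\P\big(\exists j\ge n:\ D_j^{x,y}>e^{-\kappa j}\big).
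\]

Both sequences are non-increasing, the first by the Markov property. Hence both are $o(1/n)$. Let $P\varphi(x)=\E\varphi(g_1x)$. By A2, there is a unique stationary measure $\nu$, and $P^n\varphi\to\nu(\varphi)$ uniformly for continuous $\varphi$. The series $\sum_j\E D_j^{x,y}$ converges uniformly and has continuous terms, so
\begin{equation}\label{modulus}
\lim_{\gamma\to0}\ \sup_{d(x,y)\le\gamma}\ \sum_{j\ge0}\E D_j^{x,y}=0.
\end{equation}

\noindent\textbf{A3.} We have $\int\sigma\,d\mu\,d\nu=0$. For $\xi\ne0$ and $\theta\in\R$, no continuous function $f$ of modulus one on $\supp\nu$ satisfies
\begin{equation}\label{arith}
e^{i\xi\sigma(g,x)}f(gx)=e^{i\theta}f(x)\qquad\text{for all } g\in\supp\mu,\ x\in\supp\nu.
\end{equation}

\subsection{The norm cocycle}
The next two lemmas are variants of \cite[Lemma 6 and Proposition 3]{CDJ}. We include short proofs.

\begin{lemma}\label{L-drift}
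Assume \eqref{moment}. Let $\beta$ be a Borel cocycle over some action of $\Gamma_\mu$, with $|\beta(g,y)|\le CL(g)$ and $\sup_y\E\beta(G_k,y)<0$ for some $k$. Then, for some $\kappa>0$, the variables $Z_j^y=e^{\beta(G_j,y)}$ satisfy
\begin{equation}\label{contract}
\sum_{n\ge1}\sup_y\P\big(\exists j\ge n:\ Z_j^y>e^{-\kappa j}\big)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $B_i=\beta(G_{ik},y)-\beta(G_{(i-1)k},y)$ and $Y_i=C\sum_{(i-1)k<j\le ik}L_j$. Then $|B_i|\le Y_i$, and $\E(B_i|\F_{(i-1)k})\le-6a$ for some $a>0$. Choose $K$ with $\E(Y_1;Y_1>K)\le a$. The variables $B_i\one_{\{Y_i\le K\}}$ are bounded and have conditional mean at most $-5a$. Consider the inequalities
\[
\sum_{i\le m}B_i\one_{\{Y_i\le K\}}\le-4am,\qquad\sum_{i\le m}Y_i\one_{\{Y_i>K\}}\le2am,\qquad Y_{m+1}\le am.
\]
The probability that one of them fails for some $m\ge n$ is bounded, uniformly in $y$, by a summable sequence. For the first this is Azuma's inequality, and for the third it follows from $\E Y_1^2<\infty$. For the second it is the theorem of Baum and Katz \cite{BK}: the empirical means $\bar Y_m$ of square integrable i.i.d.\ variables satisfy $\sum_n\P(\sup_{m\ge n}|\bar Y_m-\E \bar Y_1|>a)<\infty$. When the three inequalities hold, $\beta(G_j,y)\le-am$ for $mk\le j<(m+1)k$.
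\end{proof}

\begin{lemma}\label{L-A2}
Assume A1. Suppose that $D_j^{x,y}\le e^{CL_{j+1}}Z_j^{x,y}$, where the $Z_j^{x,y}$ are $\F_j$-measurable and satisfy \eqref{contract}, the supremum being over pairs $(x,y)$. Then A2 holds.
\end{lemma}

\begin{proof}
We have $D_j\le e^{-\kappa j/2}$ unless $Z_j>e^{-\kappa j}$ or $CL_{j+1}>\kappa j/2$. By \eqref{moment}, $(q_n)$ is therefore summable, with $\kappa/2$ in place of $\kappa$. Since $D_n\le3L_{n+1}$, independence gives
\[
\E D_n\le e^{-\kappa n/2}+3\,\E L_1\,\P(Z_n>e^{-\kappa n})+3\,\E(L_1;CL_1>\kappa n/2),
\]
and the right-hand side has a summable supremum.
\end{proof}

\begin{proposition}\label{P-prox}
Under the assumptions of Theorem \ref{T-main}, the norm cocycle on $\X=\P(\V)$, with $d(\R v,\R w)=\|v\wedge w\|/(\|v\|\|w\|)$, satisfies A1--A3.
\end{proposition}

\begin{proof}
We use three classical facts \cite[Chapter III]{BL}. First, $n^{-1}\E S_n^x\to\lambda_\mu$ uniformly in $x$. Second, the two top Lyapunov exponents are distinct. Third, $\nu$ gives no mass to hyperplanes.

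The first fact gives $\int\sigma\,d\mu\,d\nu=0$. On pairs $x\ne y$, the cocycle $\beta=\log\big(d(gx,gy)/d(x,y)\big)$ satisfies $|\beta|\le4L(g)$ and $\beta\le\log\|\wedge^2g\|-\sigma(g,x)-\sigma(g,y)$. So Lemma \ref{L-drift} applies, and $d(X_j^x,X_j^y)$ satisfies \eqref{contract}. As
\begin{equation}\label{lip}
|\sigma(g,x)-\sigma(g,y)|\le\sqrt2\,\|g\|\|g^{-1}\|\,d(x,y),
\end{equation}
Lemma \ref{L-A2} yields A2.

We rule out \eqref{arith} by the usual cross-ratio argument. Set $F(v)=\|v\|^{i\xi}f(\R v)$ for $\R v\in\supp\nu$. Then $F(gv)/F(gw)=F(v)/F(w)$ for all $g\in\Gamma_\mu$. Suitably normalized powers of a proximal element converge to a rank one map $v\mapsto\chi(v)e$. In the limit,
\[
F(v)/F(w)=|\chi(v)/\chi(w)|^{i\xi}\qquad\text{when }\chi(v)\chi(w)\ne0.
\]
The same holds for $\chi'=\chi\circ g$ with $g\in\Gamma_\mu$. By irreducibility, $g$ can be chosen so that $\chi'$ is not proportional to $\chi$. Then $|\chi'/\chi|^{i\xi}$ is constant on the part of $\supp\nu$ where $\chi\chi'\ne0$. Hence countably many hyperplanes cover $\supp\nu$, a contradiction.
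\end{proof}

\subsection{Martingale approximation}
From now on we assume A1--A3. The following construction is standard \cite{BQa,CDJ}. Let $\bar\sigma(x)=\E\sigma(g_1,x)$. As $|P^n\bar\sigma|\le\delta_n$, the function $\psi=\sum_{n\ge0}P^n\bar\sigma$ is continuous, and
\[
M_n^x=S_n^x+\psi(X_n^x)-\psi(x)
\]
is a martingale whose $n$-th increment is at most $CL_n$ in absolute value. We have $\up^2=\int\E(M_1^x)^2\nu(dx)$. This number is positive, for otherwise $f=e^{i\xi\psi}$ would satisfy \eqref{arith}.

If $x$ has law $\nu$, the increments of $M_n^x$ are stationary and ergodic. So $(S^x_{[nr]}/(\up\sqrt n))_{0\le r\le1}$ converges in law to Brownian motion \cite[Theorem 23.1]{Bil}. Since $\E\sup_n|S_n^x-S_n^y|\le\sum_j\delta_j$, this invariance principle holds uniformly in $x$. Finally, with $S_n^*=\max_{k\le n}|S_k|$,
\begin{equation}\label{UI}
\text{the variables }(S_n^*)^2/n,\ n\ge1,\ x\in\X,\text{ are uniformly integrable.}
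\end{equation}
To see this, split each increment of $M$ according to whether $L_k\le K$ or not, and recenter both parts. The maximal function of the first martingale has fourth moment $O_K(n^2)$. That of the second has second moment at most $Cn\E(L_1^2;L_1>K)$.

\section{The ordinary local limit theorem}\label{S-llt}

\subsection{Decay of the Fourier operators}
For $\varphi$ continuous on $\X$, write $\|\varphi\|$ for the supremum norm, and set
\[
P_\xi\varphi(x)=\E\big(e^{i\xi\sigma(g_1,x)}\varphi(g_1x)\big),\qquad\omega_n(\varphi)=\sup_{x,y}\E|\varphi(X_n^x)-\varphi(X_n^y)|.
\]
Expressing $P_\xi\varphi(X_n^x)$ and $P_\xi\varphi(X_n^y)$ by means of the same matrix $g_{n+1}$, we get
\begin{equation}\label{omega}
\omega_n(P_\xi\varphi)\le\omega_{n+1}(\varphi)+|\xi|\,\delta_n\|\varphi\|.
\end{equation}

\begin{lemma}\label{L-gain}
Given $\xi_0,\ee>0$ and $n\ge0$, there is $A>0$ such that, for $0<|\xi|\le\xi_0$, $k\ge A\xi^{-2}$ and all continuous $\varphi$,
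\[
\|P_\xi^k\varphi\|\le\omega_n(\varphi)+\ee\|\varphi\|.
\]
\end{lemma}

\begin{proof}
We first claim that $\|P_\xi^k\varphi\|\to0$ for fixed $\varphi$ and $\xi\ne0$. By \eqref{modulus}, the functions $P_\xi^k\varphi$, $k\ge0$, are equicontinuous. The Jacobs--de Leeuw--Glicksberg theorem \cite[Section 2.4]{Kre} states that, for a contraction with relatively compact orbits and no eigenvalue of modulus one, all orbits tend to $0$. So suppose that $P_\xi f=e^{i\theta}f$ with $f\ne0$. Then $|f|\le P^k|f|\to\nu(|f|)$, so $|f|$ is a non-zero constant on $\supp\nu$. The case of equality in the triangle inequality gives \eqref{arith}, which is excluded. This proves the claim.

Fix $x_0\in\X$ and write $G_{k+n}=gG_k$, where $g$ has law $\mu^{*n}$ and is independent of $G_k$. In the expectation $P_\xi^{k+n}\varphi(x)$, replacing $\varphi(gX_k^x)$ by $\varphi(gx_0)$ costs at most $\omega_n(\varphi)$. Hence
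\[
\|P_\xi^{k+n}\varphi\|\le\omega_n(\varphi)+\zeta_k(\xi)\|\varphi\|,\qquad\zeta_k(\xi)=\int\big\|P_\xi^k e^{i\xi\sigma(g,\cdot)}\big\|\,\mu^{*n}(dg).
\]
The continuous functions $\zeta_k$ decrease to $0$ on $\R\setminus\{0\}$, uniformly on compact subsets by Dini's theorem. Near $0$, use $\zeta_k(\xi)\le\|P_\xi^k1\|+n|\xi|\E L_1$. For $k=\lceil B\xi^{-2}\rceil$, the central limit theorem shows that this bound tends to $e^{-\up^2B/2}$ as $\xi\to0$. The lemma follows by taking first $B$ and then $A$ large.
\end{proof}

\begin{proposition}\label{P-decay}
Given a Lipschitz function $\varphi$ and $\xi_0>0$, there is $B>0$ such that
\[
\|P_\xi^k\varphi\|\le B\big((k+1)\xi^2\big)^{-3/4}\qquad\text{for }k\ge0,\ 0<|\xi|\le\xi_0.
\]
\end{proposition}

\begin{proof}
The sequence $\alpha_k=\|P_\xi^k\varphi\|$ is non-increasing. Let $\bar\alpha_k=k^{-1}\sum_{i<k}\alpha_i\ge\alpha_k$. Put $\ee=1/48$ and fix $n$ with $\xi_0\sum_{j\ge n}\delta_j\le\ee$. Iterating \eqref{omega} gives, for $k\ge1$,
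\[
\omega_n(P_\xi^k\varphi)\le\omega_{n+k}(\varphi)+\xi_0\sum_{j<k}\delta_{n+j}\,\alpha_{k-1-j}\le\frac Ck+\ee\bar\alpha_k.
\]
Here we used $\omega_{n+k}(\varphi)\le C\delta_k$, and Chebyshev's sum inequality for two oppositely ordered sequences. Lemma \ref{L-gain}, applied to $P_\xi^k\varphi$, now gives
\[
\alpha_{2k}\le C/k+\bar\alpha_k/24\qquad\text{for }k\ge A\xi^{-2}.
\]
We prove the bound on $\alpha_l$ by induction on $l$. For $l\le2A\xi^{-2}+1$ it holds as soon as $B\ge\|\varphi\|(2A+2\xi_0^2)^{3/4}$. For larger $l$, let $k=[l/2]$, so that $k\ge A\xi^{-2}$ and $l+1\le4k$. The induction hypothesis gives $\bar\alpha_k\le4B(k\xi^2)^{-3/4}$. Therefore
\[
\alpha_l\le\alpha_{2k}\le\big(C\xi_0^{3/2}+B/6\big)(k\xi^2)^{-3/4}\le\big(3C\xi_0^{3/2}+B/2\big)\big((l+1)\xi^2\big)^{-3/4},
\]
which closes the induction if $B\ge6C\xi_0^{3/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T-llt}}
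Multiplying the matrices by $e^{-\lambda_\mu}$ reduces the theorem to the centered case. Let $\varphi$ be Lipschitz, and let $f$ be continuous and integrable on $\R$, with compactly supported Fourier transform $\hat f$. Then
\[
\sqrt n\,\E\big(\varphi(X_n)f(S_n-u)\big)=\frac1{2\pi}\int\hat f\Big(\frac\xi{\sqrt n}\Big)e^{-i\xi u/\sqrt n}\,P^n_{\xi/\sqrt n}\varphi(x)\,d\xi.
\]
For fixed $\xi$, we have $P^n_{\xi/\sqrt n}\varphi\to\nu(\varphi)e^{-\up^2\xi^2/2}$ uniformly. Indeed, the last $k=[n^{1/4}]$ increments can be removed from the exponent at a cost $o(1)$, and $P^k\varphi\to\nu(\varphi)$. By Proposition \ref{P-decay}, the integrand is dominated by $C\min\{1,|\xi|^{-3/2}\}$. This proves the theorem for $h=\varphi\otimes f$.

The indicator of a bounded interval can be squeezed between two such functions $f$ whose integrals are arbitrarily close; see \cite[Section 10.2]{Bre}. Hence the conclusion holds for $h=\one_{B\times J}$, where $J$ is a bounded interval and $\nu(\partial B)=0$. It then holds for all continuous compactly supported $h$. \qed

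\smallskip
With the notation $I_u=[u,u+1]$, we obtain in particular
\begin{equation}\label{conc}
\P(S_n^x\in I_u)\le C/\sqrt n\qquad(n\ge1,\ x\in\X,\ u\in\R).
\end{equation}

\section{The killed walk}\label{S-killed}

Let $Rh(x,t)=\one_{\{t\ge0\}}\E h(X_1^x,t+S_1^x)$, so that
\[
R^mh(x,t)=\E\big(h(X_m^x,t+S_m^x);\ t+S_j^x\ge0\text{ for }0\le j<m\big).
\]
Functions on $\R$ are also regarded as functions on $\X\times\R$.

\subsection{Green function and harmonic function}

\begin{lemma}\label{L-green}
For all $x\in\X$, $t,u\in\R$ and $n\ge1$,
\begin{gather}
\sum_{k\ge0}R^k\one_{I_u}(x,t)\le C\big(1+\min\{t^+,u^+\}\big),\label{green}\\
\sum_{k\le n}R^k\one_{I_u}(x,t)\le C\sqrt n\,w_n(u)\,\P\big(S_n^*\ge|t-u|-1\big).\label{greenn}
\end{gather}
The limit $V(x,t)$ exists, $0\le V(x,t)\le C(1+t^+)$, and $V(x,t)/t\to1$ uniformly in $x$ as $t\to\infty$. The process $V(X_k,t+S_k)\one_{\{\tau>k\}}$ is a martingale.
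\end{lemma}

\begin{proof}
Let $t,u\ge0$. By the central limit theorem, there is $k_0$ such that $\E(a+M_{k_0}^x)^-\ge a^-+1$ for all $x$ and $|a|\le1+2\|\psi\|$. Let $(A_k)$ be the compensator of the submartingale $(t+M_k-u)^-$. Its increments lie in $[0,C]$, and
\[
\one_{I_u}(t+S_k)\le\E(A_{k+k_0}-A_k|\F_k).
\]
Sum over $k<\tau\wedge n$, and put $O_n=\E(t+S_{\tau\wedge n})^-<\infty$. This gives
\[
\mathscr G_n(u):=\E\sum_{k<\tau\wedge n}\one_{I_u}(t+S_k)\le C(1+\E A_{\tau\wedge n})\le C\big(1+\min\{t,u\}+O_n\big),
\]
because $\E A_{\tau\wedge n}\le u+O_n+2\|\psi\|-(u-t)^+$. On the other hand, decomposing according to the height just before $\tau$, we get for every $K>0$
\[
O_n\le K+\sum_{j\ge0}\mathscr G_n(j)\,\E(L_1-K-j)^+.
\]
By \eqref{moment}, $\sum_j\E(L_1-j)^+<\infty$. So, for $K$ large, the two inequalities combine into
\[
O_n\le C+C\sum_{j\ge0}\min\{t,j\}\,\E(L_1-j)^+.
\]
The right-hand side is at most $C(1+t)$, and it is $o(t)$ as $t\to\infty$.

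At most one visit, at time $\tau$, is not counted by $\mathscr G_n$. Hence the sum in \eqref{green} is at most $C(1+t^+)$ for all $t,u\in\R$; for $t<0$ only its first term can be non-zero. The strong Markov property at the first visit to $I_u$ gives the bound $C(1+u^+)$. Together with \eqref{conc}, it also gives \eqref{greenn}.

For $t\ge0$, optional stopping gives
\[
\E(t+S_n;\tau>n)=t+O_n+\psi(x)-\E\psi(X_{\tau\wedge n}).
\]
Here $O_n$ is non-decreasing, and $\tau<\infty$ almost surely by the invariance principle. This proves the assertions on $V$ for $t\ge0$. The case $t<0$ and the martingale property follow from the Markov property and dominated convergence.
\end{proof}

\subsection{The conditioned central limit theorem}
Following \cite{DW,DSW}, we stop the walk at a high level. For $H\ge1$ and $t<H$, let $T=\min\{k\ge1:t+S_k\ge H\}$. Then
\begin{equation}\label{stop}
\E(T\wedge\tau)\le C(1+t^+)H,\qquad\E\big(V(X_T,t+S_T);T<\tau\big)=V(x,t).
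\end{equation}
The first relation follows from \eqref{green}; for $t<0$ one uses $\tau_{x,t}\le\tau_{x,0}$. The second is optional stopping: the martingale is bounded before $T\wedge\tau$, and it is integrable at that time by Fatou's lemma. Take $H=\sqrt n$ and use $\P(\tau>n)\le\P(T<\tau)+\P(T\wedge\tau>n)$. As $V(\cdot,s)\ge s/2$ for large $s$, we obtain
\begin{equation}\label{surv}
\P(\tau_{x,t}>n)\le Cw_n(t).
\end{equation}
Set $\ell_r(a,b)=(\phi_r(a-b)-\phi_r(a+b))/(ab)$.

\begin{proposition}\label{P-clt}
Let $a=t^+/(\up\sqrt n)$. Uniformly in $x\in\X$, $t\in\R$, $k\in[n/2,n]$, and in functions $f$ with $|f|\le1$ and Lipschitz constant at most $1$,
\[
\E\Big(f\Big(\frac{t+S_k}{\up\sqrt n}\Big);\tau>k\Big)=\frac{V(x,t)}{\up\sqrt n}\int_0^\infty f(b)\,b\,\ell_{k/n}(a,b)\,db+o(w_n(t)).
\]
\end{proposition}

\begin{proof}
Denote the integral by $\Phi_{k/n}(a)$, and fix $\ee\in(0,1/4)$. By the invariance principle, the reflection principle and the continuity of the law of the Brownian minimum, the left-hand side is $a\Phi_{k/n}(a)+o(1)$, uniformly in $t\ge0$. Since $|a\Phi_r(a)|\le1$ and $V(x,t)\sim t$, this proves the claim for $t\ge H:=\ee\sqrt n$.

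Now let $t<H$. By rescaling we may take $k=n$. From \eqref{stop},
\begin{gather*}
\P(T\wedge\tau>\sqrt\ee\,n)\le C\sqrt\ee\,(1+t^+)/\sqrt n,\\
\E(L_T;L_T>H,\,T<\tau)\le\E(T\wedge\tau)\,\E(L_1;L_1>H)\le C(1+t^+)\E(L_1^2;L_1>H)=o(1+t^+).
\end{gather*}
Let $\mathcal A=\{T<\tau,\ T\le\sqrt\ee\,n,\ L_T\le H\}$. As $t+S_T\le H+L_T$, these bounds and \eqref{stop} give
\begin{gather*}
\P(\tau>n,\mathcal A^c)\le(C\sqrt\ee+o(1))\,w_n(t),\\
\big|\E\big(V(X_T,t+S_T);\mathcal A\big)-V(x,t)\big|\le(C\sqrt\ee+o(1))(1+t^+).
\end{gather*}
On $\mathcal A$, the height $t+S_T$ lies in $[H,2H]$. By the first case, the conditional expectation given $\F_T$ equals
\[
\frac{V(X_T,t+S_T)}{\up\sqrt n}\big(\Phi_r(a')+o(1)\big),\qquad\text{with }1-\sqrt\ee\le r\le1,\quad0\le a'\le2\ee/\up.
\]
Both $\Phi_r(a')$ and $\Phi_1(a)$ tend to $\Phi_1(0)$ as $\ee\to0$, uniformly in $f$. Letting $n\to\infty$ and then $\ee\to0$ concludes the proof.
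\end{proof}

\section{Local estimates}\label{S-local}

\subsection{Preparatory statements}
The measure $\bar\nu$ is invariant for the walk without killing, so $\bar\nu(Rf)\le\bar\nu(f)$ for $f\ge0$. Thus $\bar\nu(R^m\one_{I_u})$ is non-increasing in $m$; a similar monotonicity is used for stationary sequences in \cite{AGP}. Integrating \eqref{greenn} and using $\E S_m^*\le C\sqrt m$, we get
\begin{equation}\label{mass}
\bar\nu(R^m\one_{I_u})\le\frac1m\sum_{k\le m}\bar\nu(R^k\one_{I_u})\le Cw_m(u).
\end{equation}
The next lemma will allow us to pass from averages to pointwise estimates.

\begin{lemma}\label{L-compare}
Let $m\ge2$, $k=[m/2]$ and $\ee\ge\sum_{j\ge k}e^{-\kappa j}$. Let $f,f'\ge0$ be bounded functions such that $f(z,v)\le f'(z',v')$ whenever $d(z,z')\le\ee$ and $|v-v'|\le6\ee$. Then, for $y,y'\in\X$ and $s'-s\in[2\ee,4\ee]$,
\[
R^mf(y,s)\le R^mf'(y',s')+\frac{\|R^{m-k}f\|_\infty}{\ee}\sum_{j\ge0}\E D_j^{y,y'}+q_k\|f\|_\infty.
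\]
\end{lemma}

\begin{proof}
The event $\{\sum_{j<k}D_j^{y,y'}>\ee\}$ belongs to $\F_k$. By Markov's inequality and the Markov property, its contribution to $R^mf(y,s)$ is at most the second term. The event that $D_j^{y,y'}>e^{-\kappa j}$ for some $j\ge k$ contributes at most the third term. Outside these two events, $\sup_j|S_j^y-S_j^{y'}|\le2\ee$ and $d(X_m^y,X_m^{y'})\le\ee$. The walk from $(y',s')$ then stays above the walk from $(y,s)$ and within distance $6\ee$ of it. This gives the first term.
\end{proof}

\subsection{Proof of Theorem \ref{T-bound}}
Set $b_n=\|R^n\one_{I_u}\|_\infty$. We claim that
\begin{equation}\label{sup}
b_n\le Cw_n(u)/\sqrt n,
\end{equation}
with $C$ independent of $u$. Let $n\ge4$, $l=[n/2]$ and $m=n-l$. Apply Lemma \ref{L-compare} with the large constant $\ee=\sum_{j\ge0}(8\delta_j+e^{-\kappa j})$, with $f=\one_{I_u}$ and $f'=\one_{[u-6\ee,u+1+6\ee]}$. Averaging over $y'$ and $s'$ gives
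\[
R^mf(y,s)\le\frac1{2\ee}\int_{s+2\ee}^{s+4\ee}\!\!\int R^mf'(y',s')\,\nu(dy')\,ds'+\frac18\,b_{\lceil n/4\rceil}+q_{[m/2]}.
\]
Now $R^nf(x,t)\le\E R^mf(X_l,t+S_l)$. By \eqref{conc}, \eqref{mass} and $q_{[m/2]}\le C/n$,
\[
b_n\le\frac C{\sqrt l}\,\bar\nu(R^mf')+\frac18\,b_{\lceil n/4\rceil}+\frac Cn\le C\,\frac{w_n(u)}{\sqrt n}+\frac18\,b_{\lceil n/4\rceil}.
\]
Replacing $n$ by $\lceil n/4\rceil$ multiplies $w_n(u)/\sqrt n$ by at most $4$, so \eqref{sup} follows by induction. The theorem follows from \eqref{surv}, \eqref{sup} and the Markov property at time $[n/2]$. \qed

\subsection{The middle of the trajectory}

\begin{proposition}\label{P-smooth}
Let $h\ge0$ be Lipschitz and compactly supported, and let $\eta\in(0,1)$. Uniformly in $l,m\in[\eta n,n]$, $x\in\X$, $t\in\R$ and $u\ge0$,
\[
\E R^mh_u(X_l,t+S_l)=\int\phi_{\up^2l}(s-t)\,R^mh_u(y,s)\,\bar\nu(dy,ds)+o\Big(\frac{w_n(u)}{\sqrt n}\Big).
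\]
\end{proposition}

\begin{proof}
Here constants may depend on $h$ and $\eta$. By \eqref{sup}, the function $F=\sqrt n\,R^mh_u/w_n(u)$ is bounded by a constant. Fix $\ee\in(0,1)$. By \eqref{modulus}, there is $\gamma>0$ such that $\sum_j\E D_j^{y,y'}\le\ee^2$ when $d(y,y')\le\gamma$. Apply Lemma \ref{L-compare} with $f=h_u$ and $f'=h_u+C\ee\one_{[u-C,u+C]}$. Use \eqref{sup} again, together with $q_k=o(1/k)$ and $w_n(u)/\sqrt n\ge1/n$. For $n$ large, we find
\[
F(y,s)\le F(y',s')+C\ee\qquad\text{if }d(y,y')\le\gamma\text{ and }s'-s\in[2\ee,4\ee].
\]
Partition $\X$ into finitely many Borel sets $B$ of diameter at most $\gamma$ with $\nu(\partial B)=0$. Partition $\R$ into intervals $J$ of length $\ee$. Then
\[
\sup_{B\times(J-3\ee)}F-C\ee\le\inf_{B\times J}F\le\sup_{B\times J}F\le\inf_{B\times(J+3\ee)}F+C\ee.
\]
Moreover, for each choice of sign and uniformly in $x$ and $t$,
\[
\sum_{B,J}\Big|\P\big((X_l,t+S_l)\in B\times J\big)-\nu(B)\int_{J\pm3\ee}\phi_{\up^2l}(s-t)\,ds\Big|\to0.
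\]
Indeed, by Section \ref{S-llt}, each of the $O(A\sqrt l)$ cells within distance $A\sqrt l$ of $t$ contributes $o(l^{-1/2})$. The other cells contribute $O(A^{-2})$ in total, by Chebyshev's inequality. Consequently $\E F(X_l,t+S_l)$ and $\int\phi_{\up^2l}(s-t)F\,d\bar\nu$ differ by at most $C\ee+o(1)$.
\end{proof}

\section{The target harmonic measure}\label{S-rho}

Define positive Radon measures on $\X\times\R$ by $\rho_m(h)=\int s^+R^mh(y,s)\,\bar\nu(dy,ds)$. For $m\ge1$, this is the expression in Theorem \ref{T-main}.

\begin{proposition}\label{P-rho}
The measures $\rho_m$ converge vaguely to a Radon measure $\rho$, whose marginal on $\R$ has no atoms. If $h$ is Lipschitz and compactly supported, then $|\rho(h_u)|\le C(1+u)$ for $u\ge0$, $\rho(h_u)/u\to\bar\nu(h)$ as $u\to\infty$, and
\begin{equation}\label{rho-unif}
\lim_{m\to\infty}\ \sup_{u\ge0}\frac{|\rho_m(h_u)-\rho(h_u)|}{1+u}=0.
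\end{equation}
\end{proposition}

\begin{proof}
The main point is that
\begin{equation}\label{var}
\frac1{1+u}\sum_{m\ge0}|\rho_{m+1}(h_u)-\rho_m(h_u)|\quad\text{is bounded on $\R_+$ and tends to $0$ as }u\to\infty.
\end{equation}
Put $f_m=R^mh_u$ and $F_m(y)=\int f_m(y,s)\,ds$. By \eqref{green},
\begin{equation}\label{sumf}
\sum_{m\ge0}|f_m(y,s)|\le C(1+\min\{s^+,u\}).
\end{equation}
A change of variable and the stationarity of $\nu$ give
\[
\rho_{m+1}(h_u)-\rho_m(h_u)=\int\big((s-\sigma(g,y))^+-s^+\big)f_m(gy,s)\,ds\,\mu(dg)\,\nu(dy).
\]
For $m=0$ this is bounded in $u$. For $m\ge1$ only $s\ge0$ matters, and then $(s-\sigma)^+-s=(\sigma-s)^+-\sigma$. By \eqref{sumf}, the terms $(\sigma-s)^+$ contribute at most $C\E(L_1^2(1+\min\{L_1,u\}))$ to the series. This is at most $C(1+u)$, and it is $o(u)$. Since $\sigma$ has mean zero, the terms $-\sigma$ contribute at most
\[
\E L_1\cdot\sup_{y,y'}\sum_{m\ge1}|F_m(y)-F_m(y')|.
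\]

To bound this, write $a_i=\sigma(g_{i+1},X_i^y)$ and $a_i'=\sigma(g_{i+1},X_i^{y'})$. Taking the final height as the variable of integration, we have
\[
F_m(y)=\int\E\big(h_u(X_m^y,v);\ v\ge a_j+\cdots+a_{m-1}\text{ for }0\le j<m\big)\,dv.
\]
Let $F_m^{(i)}$ be the same expression with $a_0,\ldots,a_{i-1}$ replaced by $a_0',\ldots,a_{i-1}'$. Then $F_m^{(0)}=F_m(y)$. Since $h$ is Lipschitz with compact support, $|F_m^{(m)}-F_m(y')|\le C\delta_m$.

For $i<m$, we compare $F_m^{(i)}$ and $F_m^{(i+1)}$ in the variable $s=v-(a_{i+1}+\cdots+a_{m-1})$. The constraints of index $j\le i$ read $s\ge z_i$ in the first expression and $s\ge z_i'$ in the second, where
\[
z_i=a_i+\max_{0\le j\le i}(a_j'+\cdots+a_{i-1}'),\qquad z_i'=z_i+a_i'-a_i.
\]
These variables are $\F_{i+1}$-measurable and do not depend on $m$. The remaining constraints are the same in both expressions. By the Markov property at time $i+1$,
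\[
F_m^{(i)}-F_m^{(i+1)}=\E\int_{z_i}^{z_i'}f_{m-i-1}(X_{i+1}^y,s)\,ds.
\]
We have $|z_i-z_i'|\le D_i^{y,y'}$, and both $|z_i|$ and $|z_i'|$ are at most $\Sigma_i=L_1+\cdots+L_{i+1}$. Summing first over $m$ with \eqref{sumf}, and then over $i$, we obtain
\[
\sum_{m\ge1}|F_m(y)-F_m(y')|\le C+C\sum_{i\ge0}\E\big(D_i^{y,y'}(1+\min\{\Sigma_i,u\})\big).
\]
The $i$-th term is at most $\min\{(1+u)\delta_i,\ 3\E(L_{i+1}(1+\Sigma_i))\}$, and the last expectation is finite. Dominated convergence proves \eqref{var}.

By \eqref{var} with $u=0$, the positive measures $\rho_m$ converge on Lipschitz compactly supported functions, hence vaguely. As $\rho_0(h_u)=u\bar\nu(h)+O(1)$, the two assertions on $\rho(h_u)$ follow from \eqref{var}. So does \eqref{rho-unif} for large $u$. For bounded $u$, \eqref{rho-unif} follows from vague convergence and the equicontinuity of the $h_u$.

Finally, for $m\ge1$ the marginal of $\rho_m$ has the density
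\[
v\mapsto\int\E\big(v-S_m^y;\ v\ge S_m^y-S_j^y\text{ for }0\le j<m\big)\,\nu(dy).
\]
It is non-decreasing, hence at most $\rho_m(\X\times I_v)$. These densities are thus locally bounded uniformly in $m$, and the limit marginal has no atoms.
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S-proof}

\subsection{Regularity of the heat kernel}
We have $\ell_r(a,b)=\frac2r\phi_r(a-b)\chi(2ab/r)$, where $\chi(z)=(1-e^{-z})/z$. Note that $\chi(z)\le C(1+z)^{-1}$, $|\chi'(z)|\le C(1+z)^{-2}$ and $(1+a)(1+b)\le2(1+ab)(1+|a-b|)$. It follows that
\[
\Theta_r(a,b)=(1+a)(1+b)\,\ell_r(a,b)
\]
is bounded, and Lipschitz in $(r,b)\in[1/2,1]\times\R_+$, uniformly in $a\ge0$. For $b,b'\ge0$ and $z=|b-b'|$, we deduce
\begin{equation}\label{kernel}
(1+a)\,b'\,|\ell_r(a,b')-\ell(a,b)|\le C\big(\min\{1,b\}+z\big)\big(1-r+\min\{1,z\}\big).
\end{equation}
Indeed, the left-hand side is at most
\[
\frac{b'}{1+b}\,|\Theta_r(a,b')-\Theta_1(a,b)|+\frac{Cb'z}{(1+b)(1+b')}.
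\]
One then uses $b'/(1+b)\le\min\{1,b\}+z$ and, when $z>1$, bounds the last term by $Cz$.

\subsection{Proof of the asymptotic formula}
Put $a=t^+/(\up\sqrt n)$, $b=u/(\up\sqrt n)$ and $\mathcal E_n=w_n(t)w_n(u)/\sqrt n$. We will use repeatedly that
\begin{equation}\label{weights}
\frac{V(x,t)}{\sqrt n\,(1+a)}\le Cw_n(t),\qquad\frac{1+u}{\sqrt n\,(1+b)}\le Cw_n(u).
\end{equation}
Let $\Psi$ be the left-hand side of \eqref{main}. By Theorem \ref{T-bound}, Proposition \ref{P-rho} and \eqref{weights}, both $\Psi$ and the main term are $O(\|h\|_\infty\mathcal E_n)$ when the support of $h$ stays in a fixed compact set. So we may assume that $h$ is non-negative and Lipschitz. The limit $\rho(h_u)/u\to\bar\nu(h)$ extends to continuous $h$ in the same way.

Fix $\ee\in(0,1/8)$ and let $N=[\ee n]$. For $N<m\le2N$, set
\[
l=\lceil\ee^3n\rceil,\qquad k=n-l-m,\qquad r=k/n.
\]
Below, $C$ and $O(\cdot)$ are independent of $\ee$. The symbol $o(\cdot)$ refers to $n\to\infty$ for fixed $\ee$, and is uniform in $x,t,u,m$.

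\smallskip
\noindent\emph{Step 1: removing the killing from the middle piece.}
By the Markov property,
\[
\Psi=\E\big(R^mh_u(X_{k+l},t+S_{k+l});\ \tau>k+l\big).
\]
The derivative in $r$ of $\int_0^\infty c\,\ell_r(a,c)\,dc$ is $-\phi_r(a)/r$. So Proposition \ref{P-clt} with $f=1$ gives
\[
\P(k<\tau\le k+l)\le(C\ee^3+o(1))\,w_n(t).
\]
By \eqref{sup}, $\|R^mh_u\|_\infty\le C\ee^{-1}w_n(u)/\sqrt n$. Thus we may replace $\{\tau>k+l\}$ by $\{\tau>k\}$ at a cost $(C\ee^2+o(1))\mathcal E_n$. The Markov property at time $k$, Proposition \ref{P-smooth} and \eqref{surv} then yield
\[
\Psi=\int\E\big(\phi_{\up^2l}(s-t-S_k);\tau>k\big)\,R^mh_u(y,s)\,\bar\nu(dy,ds)+(O(\ee^2)+o(1))\mathcal E_n.
\]

\noindent\emph{Step 2: the first piece.}
Only $s\ge0$ contributes to this integral. Write $b'=s/(\up\sqrt n)$. By Proposition \ref{P-clt}, the inner expectation equals
\[
\frac{V(x,t)}{\up^2n}\int_0^\infty\phi_{l/n}(b'-c)\,c\,\ell_r(a,c)\,dc+o\Big(\frac{w_n(t)}{\sqrt n}\Big),
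\]
uniformly in $s$. The function $c\mapsto(1+a)c^+\ell_r(a,c^+)$ is Lipschitz on $\R$, uniformly in $a$ and $r$. So the last integral is $b'\ell_r(a,b')+O(\ee^{3/2}/(1+a))$. By \eqref{mass}, $\bar\nu(R^mh_u)\le C\ee^{-1/2}w_n(u)$. Hence
\begin{equation}\label{step2}
\Psi=\frac{V(x,t)}{\up^2n}\int b'\,\ell_r(a,b')\,R^mh_u(y,s)\,\bar\nu(dy,ds)+(O(\ee)+o(1))\mathcal E_n.
\end{equation}

\noindent\emph{Step 3: the last piece.}
We average \eqref{step2} over $m\in(N,2N]$ and replace $\ell_r(a,b')$ by $\ell(a,b)$. By \eqref{greenn},
\[
\frac1N\sum_{m\le2N}R^mh_u(y,s)\le\frac{Cw_N(u)}{\sqrt N}\,\P\big(|s-u|\le\sqrt N\,Z\big),\qquad Z=\frac{S_{2N}^*+C}{\sqrt N},
\]
where the walk starts from $y$. On this event, $|b'-b|\le C\sqrt\ee\,Z$. Also $1-r\le C\ee$. By \eqref{kernel}, the replacement changes the averaged integral by at most
\[
\frac{Cw_N(u)}{1+a}\,\sup_y\E\Big(Z\big(\min\{1,b\}+\sqrt\ee Z\big)\big(\ee+\min\{1,\sqrt\ee Z\}\big)\Big).
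\]
Both $w_N(u)\min\{1,b\}$ and $w_N(u)\sqrt\ee$ are at most $Cw_n(u)$. So this quantity is at most $C\varpi(\ee)w_n(u)/(1+a)$, where
\[
\varpi(\ee)=\sup_{N\ge1,\,y\in\X}\E\Big((Z+Z^2)\big(\ee+\min\{1,\sqrt\ee Z\}\big)\Big).
\]
By \eqref{UI}, $\varpi(\ee)\to0$ as $\ee\to0$. Since $\int b'R^mh_u\,d\bar\nu=\rho_m(h_u)/(\up\sqrt n)$, we arrive at
\[
\Psi=\frac{V(x,t)\,\ell(a,b)}{\up^3n^{3/2}}\cdot\frac1N\sum_{N<m\le2N}\rho_m(h_u)+\big(O(\ee+\varpi(\ee))+o(1)\big)\mathcal E_n.
\]
By \eqref{rho-unif} and \eqref{weights}, the average can be replaced by $\rho(h_u)$ at a cost $o(\mathcal E_n)$. Letting $n\to\infty$ and then $\ee\to0$ proves \eqref{main}. \qed

\subsection{Proof of Corollary \ref{C-exit}}
The marginal of $\rho$ has no atoms, so \eqref{main} with $u=0$ extends to $h=\one_{[-A,0)}$ by squeezing. For $n\ge2$, Theorem \ref{T-bound} at time $n-1$ gives
\[
\P(\tau=n,\ t+S_n<-A)\le\frac{Cw_n(t)}n\sum_{j\ge0}(1+j)\,\P(L_1>j+A).
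\]
By \eqref{moment}, the series converges and tends to $0$ as $A\to\infty$. Its value at $A=0$, with a fixed $t$ such that $V(x,t)>0$, shows that $\rho_-=\rho(\X\times\R_-)$ is finite. Letting $A\to\infty$, we get
\[
\P(\tau=n)=\frac{2\rho_-V(x,t)\,\phi(a)}{\up^3n^{3/2}}+o\Big(\frac{w_n(t)}n\Big).
\]
For the same fixed $t$, summation gives $\sqrt n\,\P(\tau>n)\to4\rho_-V(x,t)/(\sqrt{2\pi}\up^3)$. By Proposition \ref{P-clt}, this limit equals $2V(x,t)/(\sqrt{2\pi}\up)$. Hence $\rho_-=\up^2/2$. \qed

\section{Non-proximal semigroups}\label{S-nonprox}

\subsection{Proof of Theorem \ref{T-nonprox}}
A change of Euclidean norm changes $S_n^x$ by a bounded amount, which does not affect Theorem \ref{T-bound}. So we assume that the norm is adapted. We construct a space $\X$ on which A1--A3 hold.

Let $p$ be the least rank of a non-zero element of $\overline{\R\Gamma_\mu}\subset\mathrm{End}(\V)$. By assumption, $p<\dim\V$. The images of the elements of rank $p$ form a compact $\Gamma_\mu$-invariant set $\Lambda$ of $p$-planes. We use the following known facts.
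\begin{enumerate}
\item The integer $p$ does not change if $\Gamma_\mu$ is replaced by its Zariski closure $\mathbf H$ (Goldsheid and Margulis; see \cite[Chapter 6]{BQb}).
\item The Lyapunov exponents satisfy $\lambda_1=\cdots=\lambda_p>\lambda_{p+1}$ \cite[Section III.6]{BL}, and $n^{-1}\E S_n^x\to\lambda_1$ uniformly in $x$ \cite[Section III.3]{BL}.
\item The span $\V_p\subset\wedge^p\V$ of the lines $\wedge^pW$, $W\in\Lambda$, is a proximal and strongly irreducible representation of $\Gamma_\mu$ \cite[Lemma 4.36 and the remark following it]{BQb}.
\end{enumerate}
We have $\dim\V_p\ge2$, because $\Lambda$ is not a single point.

If $\pi\in\overline{\R\mathbf H}$ has rank $p$, its non-zero singular values are equal. Otherwise the normalized powers of $\pi^*\pi\in\overline{\R\mathbf H}$ would converge to an element of smaller rank, contradicting (1). Applying this to $\pi$ and $g\pi$ shows that every $g\in\Gamma_\mu$ is a similarity on every $W\in\Lambda$. Thus, for $x\subset W$, the number $\sigma(g,x)$ equals $p^{-1}$ times the norm cocycle of $\V_p$ at $\wedge^pW$. We denote it by $\sigma(g,W)$.

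Let $\Pi$ denote orthogonal projections. For $x=\R v$ and $\wedge^pW=\R\mathbf w$, put $d(x,W)=\|v\wedge\mathbf w\|/(\|v\|\|\mathbf w\|)$. Let $\X$ be the image of $\Lambda\times\P(\V)$ under
\[
(W,x)\mapsto\big(\Pi_W,\ d(x,W)\Pi_x\big)\in\mathrm{End}(\V)^2,
\]
with a suitably scaled norm distance. This map collapses each set $\{W\}\times\P(W)$ to a point and is otherwise injective. So the action and the cocycle $\sigma(g,x)$ descend continuously to $\X$, and A1 holds.

Consider two points $(W,x)$ and $(W',x')$, and let $d(W,W')$ be the distance in $\P(\V_p)$. By \eqref{lip} in $\V$ and in $\V_p$, we have $D_j\le e^{CL_{j+1}}Z_j$, where
\[
Z_j=d(G_jW,G_jW')+d(G_jx,G_jW)+d(G_jx',G_jW').
\]
The first term satisfies \eqref{contract}, by the proof of Proposition \ref{P-prox} applied to $\V_p$. For the other two, consider the cocycle $\beta=\log(d(gx,gW)/d(x,W))$ on the pairs with $x\not\subset W$. It satisfies $|\beta|\le CL(g)$ and
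\[
\beta\le\log\|\wedge^{p+1}g\|-\sigma(g,x)-p\,\sigma(g,W).
\]
At $g=G_n$, the expectation of the right-hand side is $n(\lambda_{p+1}-\lambda_1)+o(n)$ uniformly, by (2). Lemmas \ref{L-drift} and \ref{L-A2} now give A2.

The collapsed points form an invariant copy of $\Lambda$ in $\X$, which must carry the unique stationary measure. So A3 follows from Proposition \ref{P-prox} applied to $\V_p$. Finally, the walk $S_n$ started from $(W,x)$ is $S_n^x$. Sections \ref{S-llt}--\ref{S-proof} therefore prove the theorem, $\rho$ being the marginal on $\R$ of the measure of Proposition \ref{P-rho}. \qed

\subsection{Counterexamples}\label{S-example}
Let $(g_j')$ be i.i.d.\ in $\mathrm{SL}_2(\R)$, with a finite support generating a Zariski dense semigroup, and with exponent $\lambda'>0$. Let $\theta/\pi$ be irrational. Consider $g_j=e^{-\lambda'+i\theta}g_j'$, acting on the real vector space $\V=\mathbb C^2$. Taking commutators shows that the Zariski closure contains $\mathrm{SL}_2(\R)$. It then contains the scalar $e^{-\lambda'+i\theta}$, so it equals $\mathbb C^*\mathrm{SL}_2(\R)$. All the assumptions of Theorem \ref{T-nonprox} are satisfied.

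For $A\ge1$, use the norm $\|z\|^2=|\Re z|^2+A^2|\Im z|^2$, and let $x$ be a line in $\R^2$. Then
\[
S_n^x=S_n'+\tfrac12\log\big(\cos^2n\theta+A^2\sin^2n\theta\big),
\]
where $S_n'$ is the centered proximal walk associated with $e^{-\lambda'}g_j'$. Its increments are bounded. Fix $t>0$ so large that the harmonic function of $S'$ is positive at $(x,t)$.

Suppose first that $A=1$. The norm is adapted, and $S_n^x=S_n'$. The continuous function $\varphi(\R z)=\Re(z_1^2+z_2^2)/\|z\|^2$ satisfies $\varphi(X_n^x)=\cos2n\theta$. By \eqref{old} for $S'$, the limit in \eqref{old} fails to exist for the target $\varphi\otimes h$, for a suitable $h\ge0$.

Suppose now that $A$ is large. Whenever $(n-1)\theta$ is close enough to $\pi\mathbb Z$, we have $S_n^x-S_{n-1}^x>2$. Let $h\ge0$ be continuous with compact support in $(-\infty,1]$, and equal to $1$ on all possible values of $t+S_\tau^x$. Then $E_n=\E(h(t+S_n^x);\tau>n-1)$ vanishes for infinitely many $n$. On the other hand, $\tau$ is almost surely finite and $S^x\ge S'$. Proposition \ref{P-clt} for $S'$ gives
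\[
\sum_{k>n}E_k\ge\P(\tau>n)\ge c/\sqrt n
\]
for some $c>0$ and all large $n$. So $\limsup n^{3/2}E_n>0$, and $n^{3/2}E_n$ has no limit, although $h$ depends only on the height.

\end{document}
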